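\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assum}[theo]{Assumption}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\bu}{\bar U}
\newcommand{\bv}{\bar v}
\newcommand{\bp}{\bar p}
\newcommand{\bh}{\bar h}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of the inviscid limit for outflow]{A Short Proof of the Inviscid Limit to Small BV Solutions for Barotropic Outflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

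\begin{abstract}
Meng and Vasseur recently proved that small BV solutions of the one-dimensional barotropic Euler equations with subsonic outflow are inviscid limits of the Navier-Stokes equations, and that they are stable among such limits.

We give a short proof of both theorems. Waves are reflected at an artificial boundary inside the fluid, and the number of front tracking events is bounded independently of the viscosity. The contraction estimate for a viscous shock is derived from a covariance identity. It also controls the shifts, so that the limit is identified without compensated compactness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gas escaping from the end of a pipe, or water running out of a canal, is described in one space dimension by the barotropic Euler equations on a half line. The entropy inequality does not tell which boundary condition is the physical one. The usual way to decide is to add a viscosity and let it tend to zero, and the answer depends on the viscosity that is added \cite{JL,AMS}. One therefore has to work with the Navier-Stokes system itself. For this system the uniform BV bounds of Bianchini and Bressan \cite{BB} are not available, and even a uniform $L^\infty$ bound is missing.

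Meng and Vasseur \cite{MV} justified the limit for subsonic outflow and small BV Euler solutions, extending the theorem of Chen, Kang and Vasseur \cite{CKaV} on the line. Theirs is the only proof known to us. It requires an elaborate front tracking scheme with several thresholds tied to powers of the viscosity, a long analysis of viscous shock layers, and compensated compactness.

We give a shorter proof within the same relative entropy framework. Every estimate on the Navier-Stokes system that we use is proved here. From the literature we take only classical facts about the inviscid problem: the Riemann solver, Glimm's interaction estimate, and the Lipschitz semigroup with its error formula.

\section{Precise statement of the results}

Let $\ga>1$, $p=\rho^\ga$ and $U=(\rho,\rho u)$. On $x>0$ we consider
\begin{equation}\label{NS}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p)_x=\nu\bigl(\mu(\rho)u_x\bigr)_x,\qquad u(t,0)=u_B<0 .
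\end{equation}
This is the Navier-Stokes outflow problem if $\nu>0$ and the Euler outflow problem if $\nu=0$.

\begin{assum}\label{ass}
The function $\mu$ is locally Lipschitz on $(0,\infty)$. It is comparable to $\rho^\alpha$ for $\rho\ge1$ and to $\rho^{\tilde\alpha}$ for $\rho<1$, where $0\le\alpha\le\ga$ and $0<\tilde\alpha\le\ga$.
\end{assum}

This contains the range of \cite{MV}, where $\ga-1\le\alpha\le\ga$ and $0<\tilde\alpha<1/2$. In \cite{MV} the function $\mu$ is called differentiable. That hypothesis is used there, as here, through a local Lipschitz bound, and we have stated it in this form.

Fix a subsonic far-field state $U_*=(\rho_*,\rho_*u_*)$, with $0<-u_*<(\ga\rho_*^{\ga-1})^{1/2}$. The Euler data belong to
\[
\mathcal E^0=\{U^0\in L^\infty(\R_+):\ \inf\rho^0>0,\ U^0-U_*\in L^1(\R_+)\}.
\]
Put
\[
\mathcal I(U,U^0)=\int_0^\infty\bigl(|U-U^0|+\rho|u-u^0|^2+|\rho-\rho^0|^\ga\bigr)dx .
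\]
Let $\nu\to0$ along any sequence. Smooth data $U^\nu_0$ with $u_0^\nu(0)=u_B$ are \emph{adapted} to $U^0$ if
\begin{equation}\label{adapted}
\mathcal I_\nu:=\mathcal I(U_0^\nu,U^0)+\nu^2\int_0^\infty|\partial_x\phi(\rho_0^\nu)|^2dx\longrightarrow0,\qquad\phi'(\rho)=\mu(\rho)\rho^{-3/2}.
\end{equation}
As in \cite{MV}, a solution $U^\nu$ of \eqref{NS} is a strong solution. That is, for every $T$ the density is bounded above and away from zero on $[0,T]\times\R_+$, with bounds depending on $\nu$, and
\begin{equation}\label{class}
\rho^\nu-\rho_*\in L^\infty(0,T;H^1),\qquad u^\nu-u_*\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2).
\end{equation}
The theorems apply to any such solutions. We write $S_tU^0$ for the small BV solution of the Euler outflow problem, see Theorem \ref{SRS}.

\begin{theo}\label{thm1}
Under Assumption \ref{ass} there is $\e>0$ with the following property. Let $U^0\in\mathcal E^0$ and $u_B<0$ satisfy $\TV(U^0)+|u_*-u_B|\le\e$. Let $U^\nu$ solve \eqref{NS} with data adapted to $U^0$. Then $U^\nu\to S_tU^0$ in $L^1((0,T)\times(0,R))$ for all $T,R>0$.
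\end{theo}

An \emph{inviscid limit} with initial value $U^0_n\in\mathcal E^0$ is a weak $L^1_{\rm loc}$ limit of solutions of \eqref{NS} whose data are adapted to $U_n^0$.

\begin{theo}\label{thm2}
Let $U^0$ and $u_B$ be as in Theorem \ref{thm1}. Let $U^0_n\in\mathcal E^0$ satisfy $\mathcal I(U_n^0,U^0)\to0$, and let $U_n$ be any inviscid limit with initial value $U_n^0$. Then $U_n\to S_tU^0$ in $L^1_{\rm loc}(\R_+\times\R_+)$.
\end{theo}

\section{Stability of small BV solutions}

The theory of small BV solutions begins with Glimm \cite{Gl}, and its $L^1$ version is presented in \cite{Br}. For physical viscosity, Chen and Perepelitsa \cite{CP} obtained inviscid limits by compensated compactness, a method that gives no BV bound.

\subsection{$a$-contraction with shifts}
The relative entropy method is due to Dafermos \cite{Da} and DiPerna \cite{Di}. Leger \cite{Le} applied it to shocks by shifting them, and Kang and Vasseur \cite{KV16} formulated the weighted version needed for systems. In \cite{KV21a,KV21b} they treated large perturbations of a Navier-Stokes shock, using the effective velocity of Bresch and Desjardins \cite{BD}. We take from these two papers the weight, the use of the profile as a variable, and the truncation of the pressure. Inequality \eqref{P3} below is a form of their nonlinear Poincar\'e inequality, with a different proof. A shift that is linear in the perturbation appears in \cite{KVW}.

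Front tracking with shifts, with a weight containing Glimm's functional, comes from Chen, Krupa and Vasseur \cite{CKrV}. Its viscous version is in \cite{CKaV}. From there and from \cite{MV} we take the splitting of the viscosity near vacuum and the monotone placement of new waves. Chen, Faile and Krupa \cite{CFK} combined a bound on the shifts with $L^1$ stability in the inviscid setting, and Section \ref{sec:euler} follows their idea. Deleting weak fronts goes back to Risebro \cite{Ri}.

\subsection{With boundaries}
The following result is due to Amadori and Colombo \cite{AC}; see also \cite{DM}. We state it in the form of \cite[Theorem 2.2]{CG}, for a fixed boundary and a constant boundary datum.

\begin{theo}\label{SRS}
There are $\e_1,C>0$ such that, if $|u_B-u_*|\le\e_1$, the Euler outflow problem generates a semigroup $S_t$ with the following properties. Its domain is closed in $U_*+L^1(\R_+)$ and contains every function of this space with total variation at most $\e_1$. Its trajectories are entropy solutions with small total variation and with $u(t,0+)=u_B$ for a.e.\ $t$. It satisfies
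\[
\|S_tV-S_{t'}V'\|_{L^1}\le C(\|V-V'\|_{L^1}+|t-t'|).
\]
If $V$ is a step function, then up to $o(t)$ in $L^1$, $S_tV$ is obtained by juxtaposing the solutions of the Riemann problems at the jumps of $V$ and at the boundary.
\end{theo}

Small BV solutions are unique by \cite{KMOV}, so $S_tU^0$ is the solution meant in \cite{MV}. Our convergence proof does not use that result.

In mass coordinates the viscous boundary moves at an uncontrolled speed and may overtake outgoing waves. Meng and Vasseur observed that a fast boundary dissipates relative entropy. They use this gain to pay for repeatedly merging the waves near the boundary. We use the same gain to show that one thin buffer zone is never exhausted.

\section{Uniform bounds}

We omit the superscript $\nu$. Unless indicated otherwise, constants $C,c>0$ depend only on $U_*,\ga,\mu$. The mass coordinate is
\[
y=y_b(t)+\int_0^x\rho\,dx',\qquad y_b(t)=|u_B|\int_0^t\rho(t',0)\,dt' .
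\]
We regard $v=1/\rho=p^{-1/\ga}$ as a function of $p$. With $p_*=\rho_*^\ga$ and $c_*=|v'(p_*)|^{-1/2}$, subsonicity reads $\rho_*|u_*|<c_*$.

Put $k(p)=\mu(\rho)/(\ga p)$. The momentum equation is $u_t+p_y=\nu(\mu v_t/v)_y$, and $\mu v_t/v=-k(p)p_t$. Hence, on $y>y_b(t)$,
\begin{equation}\label{BD}
v_t=u_y,\qquad h_t=-p_y,\qquad h:=u+\nu k(p)p_y .
\end{equation}
Split $k=k_1+k_2$, where $k_1=\min\{k,\sup_{p\ge p_*/2}k\}$. By Assumption \ref{ass},
\begin{equation}\label{k}
k_1\simeq(1+p)^{\alpha/\ga-1},\qquad 0\le k_2\in L^1(0,\infty),\qquad k_2=0\ \text{ for }p\ge p_*/2 .
\end{equation}

A state near $U_*$ will be described by its density, volume or pressure, together with its velocity. For such a state $\bu=(\bv,\bh)$ with pressure $\bp$, and for $Q(v)=v^{1-\ga}/(\ga-1)$, set
\[
w=p-\bp,\qquad z=h-\bh,\qquad\eta=\eta(U|\bu)=Q(v|\bv)+\tfrac12z^2 .
\]
Here $f(a|b)=f(a)-f(b)-f'(b)(a-b)$. Let $\omega(r)=\min\{r^2,|r|\}$. Taylor's formula and the behavior as $p\to0$ and $p\to\infty$ give
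\begin{equation}\label{elem}
\begin{gathered}
|z|+|v-\bv|\le C(\sqrt\eta+\eta),\qquad\min\{w^2,1\}\le CQ(v|\bv),\qquad|\rho-\bar\rho|\le C|w|,\\
v(p|\bp)\simeq\omega(w),\qquad\rho\,Q(v|\bv)=\frac{p(\rho|\bar\rho)}{\ga-1}\simeq\omega(w).
\end{gathered}
\end{equation}
For a second state $\bu'$ near $U_*$,
\begin{equation}\label{change}
\begin{aligned}
\eta(U|\bu')-\eta(U|\bu)&=(\bp'-\bp)v-(\bh'-\bh)z+O(|\bu'-\bu|)\\
&\le C|\bu'-\bu|\bigl(1+\eta(U|\bu)\bigr).
\end{aligned}
\end{equation}

At $t=0$ we have $\sqrt\rho\,(h-u)=\nu\partial_x\phi(\rho)$, and $p(\rho|\bar\rho)\le C(|\rho-\bar\rho|+|\rho-\bar\rho|^\ga)$. So if $V^0$ takes values near $U_*$ and $\hat U(y(0,x))=V^0(x)$, then
\begin{equation}\label{init}
\int_0^\infty\eta(U(0)|\hat U)\,dy\le C\bigl(\mathcal I_\nu+\|V^0-U^0\|_{L^1}\bigr).
\end{equation}

\begin{lemm}\label{lem:rel}
Let $\frac12\le a\le2$ and $\bu$ be Lipschitz functions of $(t,y)$, with $\bu$ close to $U_*$ and equal to $U_*$ for large $y$. Write $w_B$ and $r$ for the values of $w$ and $|\bh-u_B|$ at $y_b(t)$. Then, in the time-integrated sense,
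\begin{multline}\label{rel}
\frac d{dt}\int_{y_b}^\infty a\eta\,dy\le-c\,\omega(w_B)+Cr^2+\int_{y_b}^\infty\Bigl\{a_t\eta+a_ywz+a\bp_t(v-\bv)\\
-az(\bh_t+\bp_y)-aw\bh_y-\nu(aw)_yk(p)p_y\Bigr\}dy .
\end{multline}
\end{lemm}

\begin{proof}
By \eqref{class} and \eqref{BD}, for a.e.\ $y$ the function $\eta$ is absolutely continuous in $t$ until the particle $y$ leaves the domain, and
\[
\eta_t=-wu_y-zp_y+\bp_t(v-\bv)-z\bh_t .
\]
Multiply by $a$, and integrate $-aw(u-\bh)_y$ by parts using $u-\bh=z-\nu kp_y$. This gives the integral in \eqref{rel} and the boundary term $aw_B(u_B-\bh)$.

The particles that leave contribute at most $-ay_b'Q(v|\bv)=-a|u_B|\rho Q(v|\bv)$. By \eqref{elem} this is at most $-c\,\omega(w_B)$. Since $r$ is small, half of it absorbs $2r|w_B|$ up to $Cr^2$.
\end{proof}

\begin{lemm}\label{lem:unif}
For $T,R>0$ the quantities
\[
\nu\int_0^T\!\!\int_{y_b}^\infty kp_y^2\,dy\,dt\qquad\text{and}\qquad\sup_{t\le T}\int_0^R\rho(1+u^2)\,dx
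\]
are bounded as $\nu\to0$.
\end{lemm}

\begin{proof}
For the first, take $a=1$ and $\bu=U_*$ in \eqref{rel}, and $V^0=U_*$ in \eqref{init}.

For the second, fix a smooth $\tilde u(x)$ with $\tilde u(0)=u_B$ and $\tilde u=u_*$ for $x\ge1$. Let $F=\int[\frac12\rho(u-\tilde u)^2+\frac{p(\rho|\rho_*)}{\ga-1}]dx$. It is bounded at $t=0$ by \eqref{adapted}. From \eqref{NS} and $u_B<0$,
\[
F'+\nu\int_0^\infty\mu u_x^2\,dx\le\int_0^1\tilde u'\bigl[\nu\mu u_x-(p-p_*)-\rho u(u-\tilde u)\bigr]dx .
\]
Since $\mu\le C(1+p)$, Young's inequality gives $F'\le C(1+F)$.
\end{proof}

\section{Main idea of the proof}

\subsection{Stability in Lagrangian coordinates}
Let $\bu(t,\cdot)$ be a step function on $(y_b(t),\infty)$. Its \emph{Eulerian version} $V(t,\cdot)$ is defined through its own specific volume:
\[
V(t,\bar x(t,y))=\bu(t,y),\qquad\bar x(t,y)=\int_{y_b(t)}^y\bv\,dy' .
\]

\begin{theo}\label{thmL}
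In the setting of Theorem \ref{thm1}, let $T>0$ and $0<\kappa\le1$. For all sufficiently small $\nu$ there are step functions $\bu(t,\cdot)$, equal to $U_*$ for large $y$ and of total variation at most $C\e$, such that for $t\le T$
\begin{equation}\label{goal}
\int_{y_b}^\infty\eta(U|\bu)\,dy\le C\kappa,\qquad\|V(t)-S_tU^0\|_{L^1(\R_+)}\le C\sqrt{(1+T)\kappa}.
\end{equation}
\end{theo}

To compare coordinates we use the following fact. If $V$ is a step function and $|r(x)|\le r_0$ on a set $I$, then
\begin{equation}\label{TV}
\int_I|V(x+r(x))-V(x)|\,dx\le2r_0\TV(V).
\end{equation}
Indeed, a jump contributes only when $x$ is within $r_0$ of it.

\subsection{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}
Fix $T,R,\kappa$, and allow constants to depend on $T$, $R$ and $U^0$. Let $\hat V(t,x)=\bu(t,y(t,x))$, with density $\hat\rho$ and velocity $\hat u$. The first bound in \eqref{goal} reads
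\[
\int_0^\infty\Bigl(\frac{p(\rho|\hat\rho)}{\ga-1}+\frac\rho2(h-\hat u)^2\Bigr)dx\le C\kappa .
\]
Hence $\int_0^R(|\rho-\hat\rho|+\rho|h-\hat u|)\,dx\le C\sqrt\kappa$, and the set $A=\{x<R:p<p_*/2\}$ has measure at most $C\kappa$.

Lemma \ref{lem:unif} gives $\int_A|\rho u-\hat\rho\hat u|\,dx\le C\sqrt\kappa$. On $\{p\ge p_*/2\}$ the function $k$ is bounded, so by the same lemma
\[
\iint_{\{p\ge p_*/2\}}\rho(u-h)^2dx\,dt\le C\nu^2\iint kp_y^2\,dy\,dt\le C\nu .
\]
Therefore $\|U-\hat V\|_{L^1((0,T)\times(0,R))}\le C(\sqrt\kappa+\sqrt\nu)$.

Moreover $\hat V(t,x)=V(t,x+r(x))$, where $r(x)=\int_0^x(\rho/\hat\rho-1)\,dx'$ is $O(\sqrt\kappa)$ on $(0,R)$. By \eqref{TV} and the second bound in \eqref{goal},
\[
\limsup_{\nu\to0}\|U-S_tU^0\|_{L^1((0,T)\times(0,R))}\le C\sqrt\kappa .
\]
As $\kappa$ is arbitrary, Theorem \ref{thm1} follows.

For Theorem \ref{thm2}, let $U_n^\nu\rightharpoonup U_n$, with data $U_{n,0}^\nu$ adapted to $U_n^0$. Since $u_n^0-u^0$ is bounded for each $n$,
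\[
\limsup_{\nu\to0}\mathcal I(U^\nu_{n,0},U^0)\le C\,\mathcal I(U_n^0,U^0).
\]
Fix a compact set $K\subset\R_+\times\R_+$. By weak lower semicontinuity of the norm, we can choose $\nu_n\to0$ so that $U_{n,0}^{\nu_n}$ is adapted to $U^0$ and
\[
\|U_n-S_tU^0\|_{L^1(K)}\le\|U_n^{\nu_n}-S_tU^0\|_{L^1(K)}+1/n .
\]
The right side tends to zero by Theorem \ref{thm1}. \qed

\subsection{Main idea of the proof of Theorem \ref{thmL}}
\subsubsection{Front tracking algorithm}
All thresholds are fixed before $\nu\to0$. Each front is smoothed over an interval of length $O(\nu)$, outside of which it is exactly constant, so distinct layers do not interact. The number of restarts is independent of $\nu$, and each restart may therefore cost $o(1)$.

Fronts are reflected at a curve $X_0(t)$ which starts at distance $\kappa$ from the boundary and is slower than every front. This buffer costs $O(\e\kappa)$ in relative entropy. It shrinks only when the true boundary is fast, and the dissipation limits the total shrinkage to $O(\e\kappa)$.

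\subsubsection{Energy estimates}
Rarefaction fronts need neither a weight nor a shift. For a shock, one inequality on the unit interval handles the cubic terms, and another handles large densities. The resulting estimate shows that the shifts, weighted by the shock strengths, are small in $L^1$ in time. So $V$ is an approximate Euler solution, and the error formula for $S_t$ applies to it.

\section{Construction of the approximate solution}\label{sec:constr}

Fix $T$ and $\kappa$, and set
\[
\de=\frac{\e\kappa}{1+T},\qquad\Lambda=\frac{c_*+\rho_*|u_*|}2,\qquad X_0(t)=\kappa+\int_0^t\min\{y_b',\Lambda\}\,dt' .
\]
The symbol $o(1)$ refers to $\nu\to0$ with $T,\kappa$ fixed.

\subsection{Riemann solutions}
A \emph{front} has a position $X$, a direction $e=\pm1$ and a strength $s\ne0$. The first family has $e=-1$. The strength is the pressure behind the front minus the pressure ahead of it. The front is a shock if $s>0$ and a rarefaction front if $s<0$; we write $s^\pm=\max\{\pm s,0\}$. If $I$ is the interval between the two pressures, put
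\[
\frac1\s=\Bigl(\frac1{|I|}\int_I|v'|\Bigr)^{1/2}\quad(s>0),\qquad\frac1\s=\frac1{|I|}\int_I|v'|^{1/2}\quad(s<0).
\]
The velocity on the right minus the velocity on the left is $-s/\s$. These relations describe the Lax curves, and $e\s$ is the Rankine-Hugoniot speed of a shock.

A \emph{configuration} is a finite list of fronts with $X_1\le\dots\le X_n$. It determines states $\bu_n=U_*,\bu_{n-1},\dots,\bu_0$ from right to left, with velocities $\bar u_i$.

Each front carries a \emph{switch} $\chi_i(y)$, a monotone function equal to $0$ far behind it and to $1$ far ahead. The reference function is
\begin{equation}\label{ref}
(\bp,\bh)=(p_*,u_*)+\sum_is_i\Bigl(1,\frac{e_i}{\s_i}\Bigr)\bigl(\chi_i(+\infty)-\chi_i\bigr).
\end{equation}
The \emph{sharp} switches $\one_{\{e_i(y-X_i)>0\}}$ give the step function with states $\bu_i$. To \emph{advance} a front is to replace its switch by a smaller one, as happens when it is moved in its own direction.

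Two fronts $i<j$ are \emph{approaching} if $e_i>e_j$, or if $e_i=e_j$ and one of them is a shock. Glimm's functional is
\[
\Upsilon=3\sum_{e_i=-1}|s_i|+\sum_{e_i=1}|s_i|+K_1\sum_{\text{approaching}}|s_is_j| .
\]

\subsection{Events}
We use four operations on configurations.

\emph{Interaction.} Two adjacent approaching fronts at one point, of strengths $s$ and $s'$, are replaced by the solution of the Riemann problem, with at most one front in each family. By Glimm's estimate \cite[Lemma 7.2]{Br}, the sum of the signed strengths in each family changes by at most $C|ss'|$.

\emph{Reflection.} A leftmost front at $X_0$, with $e=-1$ and strength $s$, is replaced by the front with $e=1$ that has the same right state and the same left velocity. Its strength satisfies $s'/\s'=s/\s$, so $|s'|\le\frac32|s|$.

\emph{Splitting.} A rarefaction front with $|s|>\de$ is cut into $\lceil|s|/\de\rceil$ fronts of equal strength.

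\emph{Deletion.} A front of strength $s$ is removed, and the other strengths are kept. The states to its right do not change. Those to its left change by $O(|s|)$: their pressures are shifted by $\pm s$, and each velocity jump $-s_j/\s_j$ changes by $O(|s_js|)$.

\begin{lemm}\label{lem:glimm}
Let $K_1$ be large, and start from a configuration with $\Upsilon\le C\e$. Then $\Upsilon$ never increases. It falls by at least $|ss'|$ at an interaction and by at least $|s|$ at a reflection. The number of fronts plus the number of past deletions never exceeds an integer $N$ depending only on $\de$ and the initial configuration.
\end{lemm}

\begin{proof}
At an interaction the linear part of $\Upsilon$ grows by at most $C|ss'|$, and the last sum falls by at least $(1-C\e)|ss'|$. At a reflection the linear part falls by at least $\frac32|s|$, and the last sum grows by at most $C\e|s|$. Splitting does not change $\Upsilon$, and deletion lowers it.

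The number of fronts is at most $\mathcal N=\sum_i\max\{1,2s_i^-/\de\}$. Splitting does not change $\mathcal N$, since the pieces have size at least $\de/2$. A deletion lowers $\mathcal N$ by at least $1$. An interaction or reflection raises it by at most $C|\Delta\Upsilon|/\de$. For an interaction within one family this holds because one incoming front is a shock, whose term $1$ pays for the outgoing front of the other family. So any $N\ge\mathcal N(0)+C\Upsilon(0)/\de$ will do.
\end{proof}

In particular all states stay within $C\e$ of $U_*$, and the total variation is at most $C\e$.

\subsection{Smoothing of elementary waves}
Consider one front. For $0\le\te\le1$ let $\bp(\te)$ be the pressure behind it minus $s\te$. For a shock define $\psi(\te)$ by
\[
\psi_\te=\frac1\s+\s v'(\bp),\qquad\psi(0)=0 .
\]
The definition of $\s$ gives $\psi(1)=0$. Since $\psi_{\te\te}=-s\s v''(\bp)$,
\begin{equation}\label{psi}
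\psi=(\beta+O(\e))\,s\,\te(1-\te),\qquad\beta:=\tfrac12c_*v''(p_*)>0 .
\end{equation}
Put
\[
m(\te)=\frac{\psi(\te)+\de}{k(\bp(\te))}\ \text{ for a shock},\qquad m(\te)=\de\ \text{ for a rarefaction front}.
\]
In both cases
\begin{equation}\label{m}
c\de\le m\le C\e,\qquad m(0)+m(1)\le C\de,\qquad|m_\te|\le Cs^+ .
\end{equation}

The \emph{smooth} switch equals $0$ behind $X$. Starting at $X$ it solves $\nu e\chi_y=m(\chi)$ until it reaches $1$, and it equals $1$ from there on. The interval where $0<\chi<1$ is the \emph{layer} of the front. Its length is at most $L\nu$, with $L=C/\de$. Without the term $\de$, the formula for a shock would give the exact viscous profile.

\subsection{Modified front tracking algorithm}
Let $\ell_j=\sqrt\nu\,(10N)^{-j}$. The \emph{gap} is $\min_{0\le i<n}(X_{i+1}-X_i)$. Let $Z(t)$ be $1$ plus the largest position occupied by a front up to time $t$.

\subsubsection{Initial step}
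Choose a step function $V^0$ that equals $(\rho_*,\rho_*u_B)$ on $(0,2\kappa/\rho_*)$ and $U_*$ for large $x$, with
\begin{equation}\label{V0}
\TV(V^0)\le C\e,\qquad\|V^0-U^0\|_{L^1}\le C\e\kappa .
\end{equation}
Let $\bu^0$ be the step function whose Eulerian version is $V^0$. Its jumps lie in $[2\kappa,\infty)$. Solving their Riemann problems gives the initial configuration, which is independent of $\nu$ and determines $N$. Apply steps (3)--(5) below to it, with $j=0$.

\subsubsection{Stages and stopping times}
During stage $j\ge1$ the fronts carry smooth switches and move by
\begin{equation}\label{ode}
\dot X_i=e_i(\s_i+\xi_i).
\end{equation}
For a rarefaction front $\xi_i=0$. For a shock, $\xi_i=\xi_i(t,X_i)$ is the shift \eqref{xi} defined in the next section. It is bounded for fixed $\nu$, measurable in $t$ and continuous in $X_i$, and it satisfies $\s_i+\xi_i>\Lambda$. Carath\'eodory's theorem provides Lipschitz solutions.

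The stage ends when the gap equals $\ell_j$. At this stopping time we do the following.
\begin{enumerate}
\item Replace each switch by the sharp switch at $X_i+e_iL\nu$.
\item Take a pair that realized the gap, and advance one of its fronts to the position of the other member. Perform the interaction, or the reflection if the pair is $X_0,X_1$.
\item Split all rarefaction fronts with $|s|>\de$. Then delete all fronts with $|s|\le\de/(NZ)$.
\item Advance the remaining outgoing fronts by multiples of $\ell_j/(4N)$ lying in $(0,\ell_j/4]$, so that they become strictly ordered.
\item Replace all switches by smooth ones.
\end{enumerate}
Apart from the four events, these steps only advance fronts. Define
\begin{equation}\label{G}
G(t)=\omega(w_B)+\sum_{\text{shocks}}s_i\,\omega(\xi_i).
\end{equation}
The algorithm is stopped at the first time $T_*$ at which $t=T$ or $\int_0^tG=c_1\kappa$. The constant $c_1\le1$ is chosen in the next proof.

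\subsection{Bounds on the number of events}
\begin{lemm}\label{lem:alg}
For small $\nu$ the algorithm is well defined on $[0,T_*]$, and the number of stopping times is bounded independently of $\nu$. The layers are disjoint and lie to the right of $X_0$. Moreover
\begin{equation}\label{buffer}
\kappa/2\le X_0-y_b\le\kappa,\qquad|\bar u_0-u_B|\le C\de .
\end{equation}
\end{lemm}

\begin{proof}
If $y_b'=|u_B|\rho(t,0)>\Lambda$, then $\rho(t,0)\ge\rho_*+c$. In that case $w_B\ge c$ and $y_b'\le Cw_B$. Hence
\[
X_0-y_b=\kappa-\int_0^t(y_b'-\Lambda)^+\,dt'\ge\kappa-C\int_0^tG\,dt' ,
\]
which gives the first bound for a suitable $c_1$. The velocity $\bar u_0$ starts at $u_B$ and changes only at deletions. There are at most $N$ of these, each of size at most $\de/N$. This gives the second bound.

Suppose that stage $j$ starts with gap at least $2\ell_j$, and that $L\nu\le\ell_j/10$. The layers then stay disjoint and to the right of $X_0$ throughout the stage. The following distances cannot decrease:
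\begin{itemize}
\item between adjacent fronts moving away from each other;
\item between adjacent rarefaction fronts of one family, since $\s$ increases with the pressure;
\item between $X_0$ and a front with $e=1$, since $\dot X_0\le\Lambda$.
\end{itemize}
So the pair in step (2) is approaching, or consists of $X_0$ and a front with $e=-1$. The step is therefore possible. After it, the other fronts are at distance at least $0.8\ell_j$ from each other, from $X_0$ and from the collision point. So is an interior collision point from $X_0$. After step (4) the gap is at least $\ell_j/(4N)\ge2\ell_{j+1}$. The same holds for $j=0$ if $\nu$ is small.

It remains to bound $j$. By step (3), every front satisfies $|s_i|>\de/(NZ(t))$. Therefore
\[
|\xi_i|\le1+\omega(\xi_i)\le1+NZG/\de,\qquad\text{and so}\qquad\frac d{dt}\log Z\le C+NG/\de
\]
during a stage. The jumps of $Z$ add up to at most $\sum_j\ell_j\le1$. Since $\int G\le1$, we get $Z\le\bar Z$ with $\bar Z$ independent of $\nu$.

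By Lemma \ref{lem:glimm}, each stopping time lowers $\Upsilon$ by at least $(\de/N\bar Z)^2$. There are thus at most $J=\lceil\Upsilon(0)(N\bar Z/\de)^2\rceil$ of them. It suffices to take $\nu$ so small that $L\nu\le\ell_{J+1}/10$.
\end{proof}

\section{Weighted relative entropy with shifts}\label{sec:weighted}

\subsection{Construction of the weight}
For a configuration with given switches, put
\begin{equation}\label{a}
a=1+\la\Bigl(K_2\Upsilon+\sum_is_i^+\chi_i\Bigr),\qquad E=\int_{y_b}^\infty a\,\eta(U|\bu)\,dy .
\end{equation}
The constants are chosen in this order. First come $K_1$ and $K_2$, from Lemmas \ref{lem:glimm} and \ref{lem:jump}. Then $\la$ is taken large, and finally $\e\le\la^{-2}$ is taken small. None of them depends on $T$ or $\kappa$. Note that $|a-1|\le C\la\e\le C/\la$.

In Sections \ref{sec:rar}--\ref{sec:stop}, and in Proposition \ref{prop:layer}, constants are independent of $\la$.

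\subsection{Relative entropy method}
We apply Lemma \ref{lem:rel} during a stage. Outside the layers the integrand in \eqref{rel} is $-\nu akp_y^2\le0$. On a layer we use $\te=\chi_i$ as the variable and write $\av f=\int_0^1f\,d\te$. There
\[
\bp_\te=-s,\qquad\bh_\te=-es/\s,\qquad a_\te=\la s^+,\qquad\nu\te_y=em,\qquad\nu\te_t=-(\s+\xi)m .
\]
We write the formulas for $e=1$. For $e=-1$, replace $z$ by $-z$. Substituting in \eqref{rel}, the layer contributes $P-s\xi Y$, where
\begin{align}
P&=\la s^+\av{wz-\s\eta}+s\Bigl\langle a\Bigl(\frac w\s+\s(v-\bv)\Bigr)\Bigr\rangle-\av{m(aw)_\te\,k(p)p_\te},\label{P}\\
Y&=\Bigl\langle\la\eta+a\Bigl(\frac z\s-(v-\bv)\Bigr)\Bigr\rangle .\label{Y}
\end{align}
The quantity $Y$ is needed only for shocks. The next two sections prove the following estimates.

\begin{prop}\label{prop:layer}
There is a constant $M$ such that, for all large $\la$ and $\e\le\la^{-2}$:
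\begin{enumerate}
\item a rarefaction front satisfies $P\le M\la\de|s|$;
\item a shock satisfies $Y\ge-M/\la$, and if $Y\le1/\la$ then $P/s\le MY^2+M\la\de$.
\end{enumerate}
\end{prop}

\subsection{Construction of shifts for shocks}
For a shock we set
\begin{equation}\label{xi}
\xi=2MY+2\la\Pi,\qquad\Pi=\bigl(P/s-MY^2-M\la\de\bigr)^+ .
\end{equation}
By \eqref{class}, $P$ and $Y$ are bounded for fixed $\nu$, measurable in $t$ and continuous in the position of the layer. Also $\xi\ge-2M^2/\la$, so $\s+\xi>\Lambda$ for large $\la$. These are the properties used in \eqref{ode}.

By Proposition \ref{prop:layer}, $\Pi>0$ implies $\la Y>1$. Hence
\[
P/s-\xi Y\le(MY^2+M\la\de+\Pi)-2MY^2-2\Pi=M\la\de-MY^2-\Pi .
\]
Furthermore $\omega(\xi)\le16M^2Y^2+8\la\Pi$. We sum over the fronts and use \eqref{buffer} for the boundary term. With $\la$ now fixed, we obtain
\begin{equation}\label{stage}
\frac{dE}{dt}+cG\le C\de\qquad\text{during each stage}.
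\end{equation}

\section{Estimates near vacuum and for rarefaction waves}\label{sec:rar}

\begin{lemm}\label{lem:vac}
On every layer,
\[
-\av{m(aw)_\te k_2p_\te}\le C\la|s|\bigl(\de+s^+\av{\one_{\{p<p_*/2\}}}\bigr).
\]
\end{lemm}

\begin{proof}
We have $(aw)_\te=ap_\te+\la s^+p+(as-\la s^+\bp)$. The first term makes a nonpositive contribution. The other two contribute
\[
-\bigl\langle\la s^+m\,\partial_\te\Phi_1(p)+(as-\la s^+\bp)m\,\partial_\te\Phi_0(p)\bigr\rangle,\qquad\Phi_j(p)=-\int_p^\infty r^jk_2(r)\,dr .
\]
By \eqref{k}, the $\Phi_j$ are bounded and vanish for $p\ge p_*/2$. By \eqref{m}, their coefficients are $O(\la|s|\de)$ at $\te=0,1$ and have derivatives $O(\la(s^+)^2)$. An integration by parts concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layer} (1)]
For any front,
\begin{equation}\label{split}
\frac w\s+\s(v-\bv)=\s v(p|\bp)+\Bigl(\frac1\s+\s v'(\bp)\Bigr)w .
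\end{equation}
The coefficient of $w$ is $O(|s|)$. By \eqref{elem}, the expression is at least $c\,\omega(w)-C|s||w|\ge-Cs^2$.

For a rarefaction front, $-\de\le s<0$, $m=\de$ and $a$ is constant. So the first term of \eqref{P} vanishes and the second is at most $C|s|^3$. In the third, $k_1$ is bounded and $-w_\te p_\te=-(p_\te+s)p_\te\le s^2/4$. Its $k_1$ part is therefore at most $C\de s^2$, and Lemma \ref{lem:vac} bounds its $k_2$ part.
\end{proof}

\section{Estimates for the terms localized by shocks}\label{sec:shock}

\subsection{Poincar\'e-type inequalities}
Variances and covariances refer to Lebesgue measure on $(0,1)$. Let $\D(W)=\av{\te(1-\te)W_\te^2}$.

\begin{lemm}\label{lem:poin}
For $W\in H^1(0,1)$,
\begin{gather}
\Var(W)\le\tfrac12\D(W),\label{P1}\\
\Var(W^2)\le4\av{W^2}\D(W),\label{P2}\\
\bigl\langle\tfrac76W^2+\tfrac23W^3\bigr\rangle\le0.96\,\D(W)+30\av{W^2+2W}^2 .\label{P3}
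\end{gather}
\end{lemm}

\begin{proof}
The first inequality is classical. By Cauchy-Schwarz,
\[
\Var(W)=\iint_{a<b}(W(b)-W(a))^2\,da\,db\le\iint_{a<b}(b-a)\int_a^bW_\te^2\,d\te\,da\,db=\tfrac12\D(W).
\]

Next, $f(\te)-\av f=\int_0^1f'(t)\bigl(\one_{\{\te>t\}}-(1-t)\bigr)dt$, and the kernel has $L^2(d\te)$ norm $\sqrt{t(1-t)}$. Minkowski's inequality gives $\Var(f)^{1/2}\le\av{\sqrt{\te(1-\te)}\,|f_\te|}$. Taking $f=W^2$ and applying Cauchy-Schwarz yields \eqref{P2}.

For \eqref{P3} put $F=1+W$, $B=\av{W^2+2W}$, $r=\av{F^2}^{1/2}=(1+B)^{1/2}$ and $\D=\D(W)$. Since $\Cov(F,F^2)=\av{W^3+2W^2}-\av WB$, we have the identity
\begin{equation}\label{cov}
\bigl\langle W^2+\tfrac23W^3\bigr\rangle=\tfrac23\Cov(F,F^2)+\tfrac13B^2-\tfrac13r^2\av{W^2}.
\end{equation}
Let $\varsigma^2=\Var(F)$. Then $\varsigma\le r$, and $\varsigma\le\sqrt{\D/2}$ by \eqref{P1}. So $r\varsigma\le\varsigma+|r-1|r\le\sqrt{\D/2}+|B|$. By \eqref{P2} applied to $F$,
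\[
\tfrac23\Cov(F,F^2)\le\tfrac43r\varsigma\sqrt\D\le\tfrac{2\sqrt2}3\D+\tfrac43|B|\sqrt\D\le0.96\,\D+27B^2 .
\]
Finally, $\frac16\av{W^2}\le\frac13r^2\av{W^2}+2B^2$. This is clear if $r^2\ge\frac12$. Otherwise $B^2>\frac14$ and $\av{W^2}\le(1+r)^2<3$. Inserting the last two bounds in \eqref{cov} gives \eqref{P3}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:layer} (2)}
By \eqref{elem} and \eqref{Y}, $Y\ge\frac\la2\av\eta-C/\la$ for large $\la$. This proves the lower bound on $Y$. From now on we assume $Y\le1/\la$, so that
\begin{equation}\label{small}
\av\eta\le C\la^{-2}.
\end{equation}

\subsubsection{Truncation}
Fix $0<\tau<p_*/8$ such that $k(p)\ge0.99\,k(p')$ whenever $p$ and $p'$ are within $2\tau$ of $p_*$. Let $w_0$ be the truncation of $w$ to $[-\tau,\tau]$, and let $\Omega=\{|w|>\tau\}$. With $q=(1+\alpha/\ga)/2$, put
\begin{gather*}
g=(w^q-\tau^q)\one_{\{w>\tau\}},\qquad\zeta=z-w_0/\s,\qquad\Gamma=\zeta^2+Q(v|\bv)\one_\Omega,\\
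A=\frac msk_1(p)w_\te^2,\qquad D=\av A,\qquad H=\av{w_0^2}+D .
\end{gather*}
By \eqref{small}, each of $\av{w_0^2}$, $\av{z^2}$, $\av\Gamma$ and $|\Omega|$ is $O(\la^{-2})$. By \eqref{psi}, \eqref{k} and the choice of $\tau$,
\begin{equation}\label{DD}
0.98\,\beta\,\D(w_0)\le D,\qquad\D(g)\le CD .
\end{equation}

Since $g$ vanishes outside $\Omega$, we have $\av{g^2}^2\le|\Omega|\av{g^4}$. Then \eqref{P2} gives
\[
(1-|\Omega|)\av{g^4}\le4|\Omega|^{1/2}\av{g^4}^{1/2}\D(g).
\]
Applying \eqref{P2} also to $w_0$, we obtain
\begin{equation}\label{quartic}
\av{g^4}^{1/2}\le CD/\la,\qquad\av{w_0^4}\le CH/\la^2 .
\end{equation}

\subsubsection{Estimates for the parabolic term}
Write $\bar k=k(\bp)=k_1(\bp)$ and
\[
r=mk_1-\psi=m(k_1-\bar k)+\de .
\]
The last term of \eqref{split} is $\psi_\te w$, and $\av{aw\psi_\te}=-\av{(aw)_\te\psi}$. Using $p_\te=w_\te-s$, Lemma \ref{lem:vac} and $\one_\Omega\le Cw_0^2$, we get
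\begin{multline}\label{Ps}
\frac Ps\le\bigl\langle\la(wz-\s\eta)+a\s v(p|\bp)\bigr\rangle\\
-\Bigl\langle(aw_\te+\la sw)\Bigl(\frac msk_1w_\te-r\Bigr)\Bigr\rangle+C\la\de+CH/\la .
\end{multline}

Let $B_1=\la^2smk_1w^2$ and $B_2=sr^2/(mk_1)$. The integrand of the second term, with its sign, is at most
\[
-aA+\sqrt{AB_1}+a\sqrt{AB_2}+\sqrt{B_1B_2}\le-0.99A+C(B_1+B_2).
\]
We claim that
\[
k_1w^2+(k_1-\bar k)^2/k_1\le C(w_0^2+g^2),\qquad1/k_1\le C(1+g^2).
\]
Outside $\Omega$ this holds because $k$ is Lipschitz near $p_*$. For $w<-\tau$ all the terms are bounded. For $w>\tau$ they are at most $Cw^{2q}$ by \eqref{k}.

Since $s\le C\la^{-2}$ and $c\de\le m\le C\la^{-2}$, the claim gives $B_1+B_2\le C\la^{-2}(w_0^2+g^2)+C\de$. By \eqref{quartic}, the second term of \eqref{Ps} is therefore at most
\begin{equation}\label{par}
-0.99D+CH/\la+C\de .
\end{equation}

\subsubsection{Estimates for the hyperbolic term}
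Outside $\Omega$ we have $wz-\frac\s2z^2=\frac{w^2}{2\s}-\frac\s2\zeta^2$, and
\[
Q(v|\bv)=-\tfrac12v'(\bp)w^2-\tfrac13v''(\bp)w^3+O(w^4),\qquad v(p|\bp)=\tfrac12v''(\bp)w^2+O(|w|^3).
\]
Here $\s=c_*+O(\la^{-2})$, $\bp=p_*+O(\la^{-2})$ and $a=1+O(\la^{-1})$. It follows that, outside $\Omega$,
\begin{multline}\label{hyp}
\la(wz-\s\eta)+a\s v(p|\bp)\le\beta\bigl(w_0^2+\tfrac23\la w_0^3\bigr)-c\la\Gamma\\
+C\bigl(\la^{-1}w_0^2+\la w_0^4+g^2+\la g^2|z|\bigr)
\end{multline}
and
\begin{multline}\label{Yexp}
\Bigl|\la\eta+a\Bigl(\frac z\s-(v-\bv)\Bigr)-\frac{\la w_0^2+2w_0}{c_*^2}\Bigr|\\
\le C\bigl(\la\Gamma+|\zeta|+\la|w_0\zeta|+\la^{-1}|w_0|+\la|w_0|^3\bigr).
\end{multline}

Both inequalities also hold on $\Omega$. There $|w|\le C(1+g^2)$ and $v(p|\bp)\le C(1+Q(v|\bv)+g^2)$. So the left side of \eqref{hyp} is at most $-c\la\Gamma+C(\la+g^2+\la g^2|z|)$, and $\la\le C\la w_0^4$. The left side of \eqref{Yexp} is at most $C\la\Gamma$, because $\Gamma\ge c$ on $\Omega$.

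We now take averages. By \eqref{quartic} and $\la\av{z^2}^{1/2}\le C$, the last line of \eqref{hyp} has average at most $CH/\la$. In \eqref{Yexp} we use $\av\Gamma+\av{w_0^2}\le C\la^{-2}$ and Cauchy-Schwarz. The first three terms on the right have averages at most $C\av\Gamma^{1/2}$. By \eqref{quartic}, the last two have averages at most $CH^{1/2}/\la$. Hence
\begin{equation}\label{constraint}
\av{\la w_0^2+2w_0}^2\le C\bigl(Y^2+\av\Gamma+H/\la^2\bigr).
\end{equation}

\subsubsection{Conclusion}
Apply \eqref{P3} to $W=\la w_0$ and divide by $\la^2$. With \eqref{DD} and \eqref{constraint}, this gives
\[
\beta\bigl\langle w_0^2+\tfrac23\la w_0^3\bigr\rangle\le-\tfrac\beta6\av{w_0^2}+0.98D+C\bigl(Y^2+\av\Gamma+H/\la^2\bigr).
\]
Combining this with \eqref{Ps}, \eqref{par} and \eqref{hyp},
\[
\frac Ps\le CY^2+C\la\de-\tfrac\beta6\av{w_0^2}-0.01D+\frac{CH}\la-(c\la-C)\av\Gamma .
\]
For large $\la$ the last four terms have a nonpositive sum. This completes the proof of Proposition \ref{prop:layer}. \qed

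\section{Estimate of the weighted norm at stopping times}\label{sec:stop}

A prime denotes the value after an operation.

\begin{lemm}\label{lem:jump}
Let $K_2$ and $\la$ be large.
\begin{enumerate}
\item If fronts are advanced and the switches change on a set of measure $r$, then $E'\le E+C(r+\sqrt{rE})$.
\item At an interaction or a splitting, $E'\le E$.
\item At a reflection, $E'\le E+C|s|(E+\kappa)$.
\item At a deletion, $E'\le E+C|s|(E+Z)$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1), put $f=\sum_is_i^+(\chi_i-\chi_i')\ge0$. By \eqref{a} and \eqref{ref}, $a'-a=-\la f$ and $\bp'-\bp\le f$. Using the equality in \eqref{change} and $v\le C(1+\eta)$, we find that where the switches change
\[
a'\eta'-a\eta\le-\la f\eta+Cf(1+\eta)+C(1+|z|)\le C(1+\sqrt\eta).
\]
Cauchy-Schwarz gives (1).

The four events are performed with sharp switches. On either side of an interaction, $\sum s_i^+\chi_i$ grows by at most $C|ss'|$, by Glimm's estimate and the subadditivity of $s\mapsto s^+$. At a reflection it grows by at most $\frac32|s|$. At a splitting or a deletion it does not grow. By Lemma \ref{lem:glimm}, $a'\le a$ at every event if $K_2$ is large.

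An interaction or a splitting does not change $\bu$, which proves (2). A reflection changes $\bu$ by $O(|s|)$ on $(y_b,X_0)$ only, and a deletion changes it by $O(|s|)$ on $(y_b,Z)$ only. So (3) and (4) follow from \eqref{change} and \eqref{buffer}.
\end{proof}

\section{Proof of Theorem \ref{thmL}}

\subsection{Global-in-time uniform estimates}
Let $\hat U$ be as in \eqref{init}. The mass coordinates of $U_0^\nu$ and of $V^0$ differ by at most $\|U_0^\nu-V^0\|_{L^1}$. By \eqref{TV} and \eqref{V0}, $\|\hat U-\bu^0\|_{L^1}\le C\e\kappa+o(1)$. Then \eqref{init} and \eqref{change} show that the initial configuration has $E\le C\e\kappa+o(1)$.

As long as $E\le\kappa$, the quantity $E(t)+c\int_0^tG$ can grow only in the following ways.
\begin{itemize}
\item The stages add at most $C\de T\le C\e\kappa$, by \eqref{stage}.
\item The reflections add at most $C\e\kappa$, because their strengths sum to at most $\Upsilon(0)\le C\e$.
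\item The deletions add at most $C\de$. There are at most $N$ of them, and each has $|s|Z\le\de/N$.
\item The advances add $o(1)$. Their number is bounded independently of $\nu$, and each affects a set of measure $o(1)$.
\end{itemize}
Thus
\begin{equation}\label{global}
E(t)+c\int_0^tG\,dt'\le C\e\kappa+o(1),
\end{equation}
with $c$ and $C$ independent of $\e,T,\kappa$.

Choose $\e$ so that $C\e\le\frac12\min\{1,cc_1\}$. For small $\nu$, induction over the operations shows that $E\le\kappa$ persists. It also gives $\int_0^{T_*}G<c_1\kappa$. Hence $T_*=T$.

From now on $\bu(t,\cdot)$ is the step function with jumps at the points $X_i(t)$. It differs from the smooth reference function by $O(L\nu)$ in $L^1$. The first bound in \eqref{goal} follows from \eqref{global} and \eqref{change}.

\subsection{From Lagrange to Euler}\label{sec:euler}
Let $V$ be the Eulerian version of $\bu$. For small $\e$ it takes values in the domain of $S_t$, and for fixed $\nu$ it is Lipschitz in $L^1$ between stopping times. The error formula for Lipschitz semigroups \cite[Theorem 2.9]{Br} gives
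\begin{multline}\label{error}
\|V(t)-S_tV^0\|_{L^1}\le C\sum_j\|V(t_j+)-V(t_j-)\|_{L^1}\\
+C\int_0^T\liminf_{\tau\downarrow0}\frac{\|V(t'+\tau)-S_\tau V(t')\|_{L^1}}\tau\,dt' .
\end{multline}
The sum runs over the stopping times and $t_0=0$, with $V(0-)=V^0$.

If $\bu$ changes by $r$ in $L^1$, then $\bar x$ changes by at most $Cr$ uniformly. By \eqref{TV}, $V$ then changes by at most $Cr$ in $L^1$. We have $r\le C|s|\kappa$ at a reflection, $r\le C|s|Z$ at a deletion, and $r=o(1)$ at an advance. The sum in \eqref{error} is therefore at most $C\kappa+o(1)$.

During a stage the jumps of $V$ are at
\[
x_i=\bv_{i-1}X_i-\bv_0y_b-\sum_{j<i}(\bv_j-\bv_{j-1})X_j .
\]
By the definition of $\s_j$,
\[
-e_j\s_j(\bv_j-\bv_{j-1})=\bar u_j-\bar u_{j-1}+O(\de|s_j|),
\]
with no error for a shock. By \eqref{buffer} and \eqref{elem},
\[
\bar u_0+\bv_0y_b'=(\bar u_0-u_B)+u_B\bigl(1-\bv_0\rho(t,0)\bigr)=O(\de+|w_B|).
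\]
Differentiating $x_i$ and using \eqref{ode}, we obtain
\[
\bigl|\dot x_i-(\bar u_{i-1}+e_i\s_i\bv_{i-1})\bigr|\le C\Bigl(\de+|w_B|+|\xi_i|+\sum_j|s_j\xi_j|\Bigr).
\]

For a shock, $\bar u_{i-1}+e_i\s_i\bv_{i-1}$ is the Eulerian Rankine-Hugoniot speed. For a rarefaction front, it is within $C\de$ of every speed in the exact fan. The Riemann problem at $x=0$ produces one wave of size $O(|\bar u_0-u_B|)=O(\de)$.

By the last property in Theorem \ref{SRS}, the integrand in \eqref{error} is thus, for a.e.\ $t'$, at most
\[
C\Bigl(\de+|w_B|+\sum_i|s_i\xi_i|\Bigr)\le C\bigl(\de+\sqrt G+G\bigr).
\]
Here we used $|r|\le\sqrt{\omega(r)}+\omega(r)$ and Cauchy-Schwarz. Since $\int_0^TG\le\kappa$, the integral in \eqref{error} is at most $C(\kappa+\sqrt{T\kappa})$.

Finally, $\|S_tV^0-S_tU^0\|_{L^1}\le C\kappa$ by \eqref{V0}. This proves the second bound in \eqref{goal}, and with it Theorems \ref{thmL}, \ref{thm1} and \ref{thm2}. \qed

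\begin{thebibliography}{99}

\bibitem{AC} D. Amadori and R. M. Colombo, \emph{Continuous dependence for $2\times2$ conservation laws with boundary}, J. Differential Equations 138 (1997), 229--266.

\bibitem{AMS} F. Ancona, A. Marson and L. V. Spinolo, \emph{Existence of vanishing physical viscosity solutions of characteristic initial-boundary value problems for systems of conservation laws}, arXiv:2401.14865.

\bibitem{BB} S. Bianchini and A. Bressan, \emph{Vanishing viscosity solutions of nonlinear hyperbolic systems}, Ann. of Math. 161 (2005), 223--342.

\bibitem{BD} D. Bresch and B. Desjardins, \emph{Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model}, Comm. Math. Phys. 238 (2003), 211--223.

\bibitem{Br} A. Bressan, \emph{Hyperbolic systems of conservation laws. The one-dimensional Cauchy problem}, Oxford University Press, 2000.

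\bibitem{CFK} G. Chen, C. Faile and S. G. Krupa, \emph{Solutions to conservation laws are H\"older-stable in $L^2$ in the weak-BV setting}, arXiv:2507.23645.

\bibitem{CKaV} G. Chen, M.-J. Kang and A. F. Vasseur, \emph{From Navier-Stokes to BV solutions of the barotropic Euler equations}, arXiv:2401.09305.

\bibitem{CKrV} G. Chen, S. G. Krupa and A. F. Vasseur, \emph{Uniqueness and weak-BV stability for $2\times2$ conservation laws}, Arch. Ration. Mech. Anal. 246 (2022), 299--332.

\bibitem{CP} G.-Q. Chen and M. Perepelitsa, \emph{Vanishing viscosity limit of the Navier-Stokes equations to the Euler equations for compressible fluid flow}, Comm. Pure Appl. Math. 63 (2010), 1469--1504.

\bibitem{CG} R. M. Colombo and G. Guerra, \emph{On general balance laws with boundary}, J. Differential Equations 248 (2010), 1017--1043; arXiv:0810.5246.

\bibitem{Da} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Ration. Mech. Anal. 70 (1979), 167--179.

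\bibitem{Di} R. J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation laws}, Indiana Univ. Math. J. 28 (1979), 137--188.

\bibitem{DM} C. Donadello and A. Marson, \emph{Stability of front tracking solutions to the initial and boundary value problem for systems of conservation laws}, NoDEA 14 (2007), 569--592.

\bibitem{Gl} J. Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. 18 (1965), 697--715.

\bibitem{JL} K. T. Joseph and P. G. LeFloch, \emph{Boundary layers in weak solutions of hyperbolic conservation laws}, Arch. Ration. Mech. Anal. 147 (1999), 47--88.

\bibitem{KMOV} M.-J. Kang, J. Meng, H. Oh and A. F. Vasseur, \emph{Weak-BV stability of inflow and outflow problems for the isentropic Euler system}, arXiv:2610.03236.

\bibitem{KV16} M.-J. Kang and A. F. Vasseur, \emph{Criteria on contractions for entropic discontinuities of systems of conservation laws}, Arch. Ration. Mech. Anal. 222 (2016), 343--391.

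\bibitem{KV21a} M.-J. Kang and A. F. Vasseur, \emph{Contraction property for large perturbations of shocks of the barotropic Navier-Stokes system}, J. Eur. Math. Soc. 23 (2021), 585--638.

\bibitem{KV21b} M.-J. Kang and A. F. Vasseur, \emph{Uniqueness and stability of entropy shocks to the isentropic Euler system in a class of inviscid limits from a large family of Navier-Stokes systems}, Invent. Math. 224 (2021), 55--146.

\bibitem{KVW} M.-J. Kang, A. F. Vasseur and Y. Wang, \emph{Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier-Stokes equations}, Adv. Math. 419 (2023), 108963.

\bibitem{Le} N. Leger, \emph{$L^2$ stability estimates for shock solutions of scalar conservation laws using the relative entropy method}, Arch. Ration. Mech. Anal. 199 (2011), 761--778.

\bibitem{MV} J. Meng and A. F. Vasseur, \emph{Weak-BV stability and inviscid limits for barotropic flows with outflow boundary conditions}, arXiv:2610.07574.

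\bibitem{Ri} N. H. Risebro, \emph{A front-tracking alternative to the random choice method}, Proc. Amer. Math. Soc. 117 (1993), 1125--1139.

\end{thebibliography}
\end{document}
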